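\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\overline\Omega}
\newcommand{\PP}[1]{(\mathbf P_{#1})}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Singular mean field equations]{Uniqueness and non-degeneracy of bubbling solutions of singular mean field equations without non-vanishing conditions}
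\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bubbling solutions of the mean field equation with singular data on a bounded domain. At positive singular sources, the known local uniqueness and non-degeneracy theorems need a combination of values of $\Delta\log h_*$ to be non-zero, where $h_*$ is the coefficient. This excludes constant $h_*$. We show that the bubbling solutions form one curve, that the mass has a complete asymptotic expansion along it, and that any non-zero term suffices. If $h_*$ is real analytic near the blow up set, both properties hold unless the mass is constant along the curve, which is impossible at a non-resonant level. Examples show that neither analyticity nor non-resonance can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain, with Dirichlet Green function $G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y)$. The subject of this paper is the mean field equation
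\begin{equation}\tag{$\mathbf P_\rho$}
-\Delta u=\rho\frac{he^u}{\int_\Omega he^u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\rho>0$ and $h=h_*\exp(-4\pi\sum_{i=1}^N\alpha_iG(\cdot,p_i))$. The sources $p_i\in\Omega$ are distinct, $\alpha_i\in(-1,\infty)\setminus\{0\}$, and $h_*\in C^\infty(\om)$ is positive.

This equation arises in two-dimensional turbulence \cite{clmp}, in the theory of electroweak vortices \cite{bt1} and in the study of conical metrics \cite{troy}. Its solutions can concentrate \cite{bm,bt1,li,ls}. We ask whether a concentrating solution is determined by $\rho$ and by its blow up set, and whether it is non-degenerate.

\begin{definition}
Let $S=\{q_1,\dots,q_m\}\subset\Omega$. Put $b_j=1+\alpha_i$ if $q_j=p_i$ (a singular point), $b_j=1$ otherwise (a regular point), and $\rho_*=8\pi\sum_jb_j$. A sequence of solutions $u_n$ of $\PP{\rho_n}$ blows up on $S$ if
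\[
\rho_n\frac{he^{u_n}}{\int_\Omega he^{u_n}}\rightharpoonup8\pi\sum_{j=1}^mb_j\delta_{q_j}\quad\text{as measures on }\om .
\]
Local uniqueness holds at $S$ if any two such sequences with the same $\rho_n$ agree for large $n$. Non-degeneracy holds at $S$ if, along any such sequence and for large $n$, the problem
\begin{equation}\label{lin}
\Delta\phi+\rho\frac{he^{u}}{\int_\Omega he^{u}}\Big(\phi-\frac{\int_\Omega he^u\phi}{\int_\Omega he^u}\Big)=0\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega,
\end{equation}
with $(\rho,u)=(\rho_n,u_n)$ has no solution other than $\phi=0$.
\end{definition}

Let $J$ be the set of indices of the regular points of $S$. It is known that $(q_j)_{j\in J}$ must be a critical point of
\[
\cH((x_j)_{j\in J})=\sum_{j\in J}\Big[\log h(x_j)+4\pi R(x_j,x_j)+4\pi\sum_{l\in J\setminus\{j\}}G(x_j,x_l)+8\pi\sum_{l\notin J}b_lG(x_j,q_l)\Big].
\]
We call $S$ \emph{admissible} if $b_j\notin\N$ for $j\notin J$ and, when $J\ne\emptyset$, this critical point is non-degenerate. The best available result at positive sources is the following.

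\begin{thmA}[\cite{bjly,byz1,byz2}]
Let $S$ be admissible with $b=\max_jb_j>1$. Assume that $\ell(S):=\sum_{b_j=b}c_j\Delta\log h_*(q_j)\neq0$, where the $c_j$ are certain explicit positive weights. Then local uniqueness and non-degeneracy hold at $S$.
\end{thmA}

Bartolucci, Jevnikar, Lee and Yang \cite{bjly} proved this for $m=1$, assuming also that $q_1$ is a critical point of a desingularized Hamiltonian. Wu and Zhang \cite{wz} treated several points, and Bartolucci, Yang and Zhang \cite{byz1,byz2} obtained the form above. When $\max_jb_j\le1$ there are similar results, in which either $\ell(S)$ or a global quantity $D(S)$ must be non-zero \cite{bjly1,bjly2,byz1,byz2,wzou}.

Theorem A says nothing about the model case $h_*\equiv1$, where $\ell(S)=0$. For the disk with a source at the center, that case is handled by symmetry in \cite{cllw}. Our aim is to find out when the non-vanishing condition can be removed. We start with smooth coefficients.

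\begin{theorem}\label{t1}
Let $S$ be admissible. There is a real analytic curve $(\rho(\e),u_\e)$, $0<\e<\e_0$, of solutions of $\PP{\rho}$ with $\e=\rho(\e)/\int_\Omega he^{u_\e}$ and the following properties.
\begin{itemize}
\item[(i)] $u_\e$ blows up on $S$ as $\e\to0$, and every sequence which blows up on $S$ lies on the curve for large $n$.
\item[(ii)] Problem \eqref{lin} at $u_\e$ has a non-trivial solution if and only if $\rho'(\e)=0$.
\item[(iii)] There are exponents $0<\gamma_1<\gamma_2<\dots\to\infty$ and polynomials $P_k$ such that
\begin{equation}\label{exp}
\rho(\e)\sim\rho_*+\sum_{k\ge1}\e^{\gamma_k}P_k(\log\e)\quad\text{as }\e\to0,
\end{equation}
and $\rho'(\e)$ has the expansion obtained by termwise differentiation.
\end{itemize}
In particular, local uniqueness and non-degeneracy hold at $S$ unless $\rho(\e)-\rho_*=O(\e^M)$ for every $M$.
\end{theorem}

By \cite{cl}, $\ell(S)$ is a non-zero multiple of the coefficient of $\e^{1/b}$ in \eqref{exp}. So Theorem \ref{t1} contains Theorem A. For analytic coefficients there is no need to compute any term.

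\begin{theorem}\label{t2}
Let $S$ be admissible and let $h_*$ be real analytic near $S$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\rho'(\e)\ne0$ for all small $\e$, so local uniqueness and non-degeneracy hold at $S$;
\item[(b)] $\rho(\e)\equiv\rho_*$.
\end{itemize}
In particular, bubbling solutions with $\rho_n\neq\rho_*$ are always locally unique and non-degenerate.
\end{theorem}

A set $S\subset\{p_1,\dots,p_N\}$ is called \emph{non-resonant} if the equality
\[
\rho_*=8\pi\Big(k+\sum_{i\in I}(1+\alpha_i)\Big),\qquad k\in\N\cup\{0\},\quad I\subset\{1,\dots,N\},
\]
forces $k=0$ and $\{p_i\}_{i\in I}=S$. Such a set is admissible. For instance, $\{p_1\}$ is non-resonant if $\alpha_1\notin\N$ and either $N=1$ or $\alpha_1<\alpha_i$ for all $i>1$. Every non-empty set of sources is non-resonant if $1,\alpha_1,\dots,\alpha_N$ are rationally independent.

\begin{theorem}\label{t3}
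Let $S$ be non-resonant and let $h_*$ be real analytic near $S$. Then local uniqueness and non-degeneracy hold at $S$. Moreover, the solutions of $\PP{\rho_*}$ are uniformly bounded.
\end{theorem}

Thus, for one non-integer source and $h_*\equiv1$, both properties hold on every domain and for every position of the source. The statement with no hypothesis at all is false.

\begin{theorem}\label{t4}
Let $\alpha\in(-1,\infty)\setminus\mathbb Z$.
\begin{itemize}
\item[(i)] On the unit disk, with $N=1$, $p_1=0$ and $\alpha_1=\alpha$, there is a positive radial $h_*\in C^\infty(\om)$ for which both local uniqueness and non-degeneracy fail at $\{0\}$.
\item[(ii)] On a suitable annulus there are data with $\log h_*$ harmonic, $\alpha_1=\alpha_2=\alpha$ and $\alpha_i\in\N$ for $i\geq3$, such that alternative \textup{(b)} occurs at $\{p_1\}$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether \textup{(b)} can occur at a resonant level when no $\alpha_i$ is an integer, or when $h_*\equiv1$. We do not treat blow up at integer sources (see \cite{dwz,gl}), or at degenerate critical points of $\cH$, where uniqueness fails already for the Gel'fand problem \cite{bgp}. Unlike \cite{byz1,byz2}, we do not consider closed surfaces or finitely differentiable $h_*$.
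\end{remark}

The earlier proofs compare two solutions with the same $\rho$. We fix $\e$ instead, and study the single function $\rho(\e)$. Part (i) of Theorem \ref{t1} is then existence and local uniqueness for the Gel'fand problem. This is known in many cases (see \cite{esp,dkm,bjly3} and the results used in \cite{byz2}), but we need a particular construction, based on an explicit Green operator. For analytic $h_*$, this construction extends $\rho$ holomorphically to a large region of the variable $\log(1/\e)$, and the Phragm\'en--Lindel\"of principle shows that \eqref{exp} determines $\rho$. We borrow this last step from Ilyashenko's work on limit cycles \cite{il}. Alternative (b) is excluded by a parity argument, which rests on the continuation of analytic arcs due to Dancer \cite{da} and Buffoni and Toland \cite{but}.

Section \ref{s2} contains preliminary results. We construct the curve in section \ref{s3}, and show in section \ref{s4} that it contains all bubbling solutions. The expansion is derived in section \ref{s5}. Theorems \ref{t2} and \ref{t3} are proved in section \ref{s6}, and Theorem \ref{t4} in section \ref{s7}.

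\section{Preliminary results about the blow up phenomenon}\label{s2}

With $\e=\rho/\int_\Omega he^u$, problem $\PP\rho$ becomes the Gel'fand problem
\begin{equation}\label{gel}
-\Delta u=\e he^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Conversely, a solution of \eqref{gel} solves $\PP\rho$ with $\rho=\e\int_\Omega he^u$. Solutions are taken in $H^1_0(\Omega)\cap C(\om)$. We use the following known facts.

\begin{thmB}
Let $u_n$ solve $\PP{\rho_n}$, and let $\e_n=\rho_n/\int_\Omega he^{u_n}$.
\begin{itemize}
\item[(a)] \textup{(\cite{bmo,bt1,bm,li,ls,mw})} If $\rho_n$ is bounded and $\|u_n\|_\infty\to\infty$, a subsequence blows up on a finite subset of $\Omega$. If $u_n$ blows up on $S$, then $\e_n\to0$ and $u_n\to8\pi\sum_jb_jG(\cdot,q_j)$ locally uniformly in $\om\setminus S$.
\item[(b)] \textup{(\cite{bclt,bt2,li})} Suppose that $u_n$ blows up on $S$, and that $q_j$ is regular or $b_j\notin\N$. Let $x_{n,j}$ be a maximum point of $u_n$ near $q_j$ in the first case, and $x_{n,j}=q_j$ in the second. Then there are $t_n\to0^+$ such that, in a fixed neighborhood of $q_j$,
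\[
\Big|u_n+\log\e_n-\log\frac{t_n}{(t_n+|x-x_{n,j}|^{2b_j})^2}\Big|\le C .
\]
\end{itemize}
\end{thmB}

Evaluating (b) on a fixed circle shows that $t_n$ is comparable to $\e_n$. Hence
\begin{equation}\label{ap}
\big|u_n+2\log(\e_n+|x-x_{n,j}|^{2b_j})\big|\le C\quad\text{near }q_j .
\end{equation}
In the rest of this section $b>0$, and either $b\notin\N$ or $b=1$. By \cite{chenli,pt}, the finite mass solutions of $-\Delta v=8b^2|y|^{2b-2}e^v$ in $\R^2$ are
\begin{equation}\label{class}
v=\log\frac t{(t+|y-y_0|^{2b})^2},\qquad t>0,\quad\text{with }y_0=0\text{ if }b\ne1 .
\end{equation}

Next we invert the linearized operator at such a solution. Let $L\ge1$, and write $x=e^{s+i\theta}$ and $\sigma=s+L$. We identify a source term $F(s,\theta)$ with the measure $F\,ds\,d\theta$ on the plane. Put $\cN F=-\frac1{2\pi}\log|\cdot|*F$, so that $-(\partial_s^2+\partial_\theta^2)\cN F=F$. Set
\[
V=2b^2\sech^2b\sigma,\qquad Z=\tanh b\sigma,\qquad Y=(s+\tfrac1b)Z-\tfrac1b .
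\]
Then $\int V=8\pi b$, $\int VZ=0$, and $U:=\cN V=-2\log(e^{-2bL}+|x|^{2b})$.

Let $\sigma_<$ and $\sigma_>$ be the smaller and the larger of $\sigma,\sigma'$. Define
\begin{equation}\label{gk}
g_0=-Z(\sigma_<)Y(\sigma_>),\qquad
g_k=e^{-|k|(\sigma_>-\sigma_<)}\frac{(|k|-bZ(\sigma_<))(|k|+bZ(\sigma_>))}{2|k|(k^2-b^2)}\quad(k\ne0).
\end{equation}
If $b=1$, the last expression has the polar part $\sech\sigma\sech\sigma'/(2(k^2-1))$ at $k^2=1$. In that case we let $g_{\pm1}$ be the constant term of its Laurent series in $k^2-1$. This is $e^{-(\sigma_>-\sigma_<)}$ times a polynomial in $\sigma_>-\sigma_<$, $Z(\sigma_<)$ and $Z(\sigma_>)$.

Let $\Pi$ be the orthogonal projection of $L^2(d\sigma\,d\theta)$ onto the span of $e^{\pm i\theta}\sech\sigma$ if $b=1$, and let $\Pi=0$ otherwise. With $\hat F_k$ the Fourier coefficients in $\theta$, put
\[
TF=\sum_{k\in\mathbb Z}e^{ik\theta}\int_\R g_k(\sigma,\sigma')\hat F_k(\sigma')\,d\sigma',\qquad\|\varphi\|_*=\sup\frac{|\varphi|}{1+s_+} .
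\]

\begin{lemma}\label{l21}
Let $|F|\le CV(1+s_+)$. Then $\varphi=TF$ is the only function with $\|\varphi\|_*<\infty$, $\Pi\varphi=0$ and $\varphi=\cN(V\varphi+F-\Pi F)$. It satisfies $\int(V\varphi+F)=\int ZF$ and, with $C$ independent of $L$,
\begin{equation}\label{Test}
\|TF\|_*\le CL\Big|\int ZF\Big|+C\int_\R(1+|\sigma|)\sup_\theta|F|\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The equation $-f''+k^2f-Vf=0$ is solved by $e^{\pm|k|\sigma}(|k|\mp bZ)$ if $k\ne0$, and by $Z$ and $Y$ if $k=0$. The kernel $g_k$ is the Green function built from these solutions; for $b=|k|=1$ it is the reduced resolvent. So $-(\partial_s^2+\partial_\theta^2)\varphi=V\varphi+F-\Pi F$ and $\Pi\varphi=0$. We have $|g_k|\le C/|k|$ for $k\ne0$, and
\[
g_0=(L-\sigma_+)Z(\sigma)Z(\sigma')+O(1+|\sigma'|).
\]
The Cauchy--Schwarz inequality in $k$ now gives \eqref{Test}.

As $s\to+\infty$ we have $\varphi=-\frac s{2\pi}\int ZF+o(1)$. Thus $\varphi-\cN(V\varphi+F-\Pi F)$ is harmonic in the plane and equals $cs+o(1)$ at infinity. It therefore vanishes and $c=0$, which proves both identities.

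The difference of two solutions is bounded as $s\to-\infty$, so its Fourier coefficients are multiples of $Z$ or of $e^{|k|\sigma}(|k|-bZ)$. It also equals $cs+o(1)$ as $s\to+\infty$. This excludes every mode except $|k|=b=1$, which is excluded by $\Pi\varphi=0$.
\end{proof}

\section{The curve of bubbling solutions}\label{s3}

From now on $S$ is admissible and $\lambda=\log(1/\e)$. We write $A\lesssim B$ if $A\le C\lambda^CB$. A dilation of $\Omega$ only multiplies $\e$ by a constant. So we may assume that the closed disks $\overline B(q_j,4)$ are disjoint, lie in $\Omega$, and contain no source except possibly their centers. Put $B_j=\overline B(q_j,1)$ and $\Omega_0=\Omega\setminus\bigcup_jB_j$.

We first allow the regular points to move. Fix $\chi\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$. For small $\xi=(\xi_j)_{j\in J}$, and with $\xi_j=0$ for $j\notin J$, set
\[
\Phi_\xi(x)=x+\sum_j\chi(x-q_j)\xi_j,\qquad h_\xi=(h\circ\Phi_\xi)\det D\Phi_\xi .
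\]
Let $\Gamma_\xi(x,y)=R(x+\xi_j,y+\xi_j)$ if $x$ and $y$ lie in the same $B_j$, and $\Gamma_\xi(x,y)=G(\Phi_\xi x,\Phi_\xi y)$ otherwise. Then $u$ solves \eqref{gel} if and only if $v=u\circ\Phi_\xi$ solves
\begin{equation}\label{int}
v=\int\Gamma_\xi(\cdot,y)\,d\mu(y)+\sum_{j=1}^m1_{B_j}\cN\mu_j,\qquad\mu=\e h_\xi e^v\,dy .
\end{equation}
Here $\mu_j$ is the restriction of $\mu$ to $B_j$, and $\mu_0$ will be its restriction to $\Omega_0$.

Let $\cY$ be the Banach space of bounded functions on $\Omega$ which are Lipschitz on each $B_j$ and harmonic in its interior. We shall use two properties of the kernel.
\begin{itemize}
\item[(K1)] The functions $\Gamma_\xi(x,\cdot)$ for $x\in\Omega$, and $\nabla_x\Gamma_\xi(x,\cdot)$ for $x\in\bigcup_iB_i$, are harmonic inside $B_j$ and uniformly bounded in $L^2(\partial B_j)$.
\item[(K2)] The map $f\mapsto\int_{\Omega_0}\Gamma_\xi(\cdot,y)h_\xi f\,dy$ is bounded from $L^\infty(\Omega_0)$ to $\cY$.
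\end{itemize}
They also hold for all derivatives in $\xi$. Indeed, $G(\Phi_\xi x,\Phi_\xi y)-G(x,y)$ equals
\begin{equation}\label{hol}
-\frac1{4\pi}\log\frac{(\Phi_\xi x-\Phi_\xi y)\cdot(\Phi_\xi x-\Phi_\xi y)}{|x-y|^2}+R(\Phi_\xi x,\Phi_\xi y)-R(x,y).
\end{equation}
This kernel is bounded and holomorphic for small complex $\xi$, and its first term vanishes when $x,y\in B(q_j,2)$.

Put $w^0=8\pi\sum_jb_j\Gamma_0(\cdot,q_j)\in\cY$, and write $h_\xi=|x-q_j|^{2b_j-2}\bar h_{j,\xi}$ on $B_j$. Define $L_j$ and $K_j$ by
\[
8b_j^2e^{-2b_jL_j}=\e\,(\bar h_{j,0}e^{w^0})(q_j),\qquad K_j=1_{B_j}\frac{\bar h_{j,\xi}e^{w^0}}{(\bar h_{j,0}e^{w^0})(q_j)} .
\]
Thus $L_j-\lambda/(2b_j)$ is constant. Around $q_j$ we use the notation of section \ref{s2} with $b=b_j$ and $L=L_j$. Define $\eta>0$ by $10\eta=\min_j\min\{1,1/(2b_j)\}$. For every $p\geq0$,
\begin{equation}\label{small}
\int_\R(1+|\sigma|)^pV_j\,d\sigma\le C,\qquad\int_\R(1+|\sigma|)^pV_j\min\{1,e^s\}\,d\sigma\lesssim\e^{10\eta}.
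\end{equation}

We look for a solution of the form
\begin{equation}\label{ans}
v=w^0+\omega+\sum_j1_{B_j}(U_j+\varphi_j),\qquad\omega\in\cY,\quad\|\varphi_j\|_*<\infty,
\end{equation}
with $\varphi_j$ continuous on the whole cylinder. For such $v$,
\[
\mu_j=V_jK_je^{\varphi_j+\omega},\qquad\mu_0=1_{\Omega_0}\e h_\xi e^{w^0+\omega}\,dy .
\]
Our unknown is $X=(\varphi,\omega,\xi,a)$, where $a_j\in\R$ will turn out to be $\mu_j(B_j)-8\pi b_j$. Define
\begin{align}
F_j&=V_j(K_je^{\varphi_j+\omega}-1-\varphi_j),\notag\\
w&=\sum_j(8\pi b_j+a_j)\Gamma_\xi(\cdot,q_j)+\sum_j\int[\Gamma_\xi(\cdot,y)-\Gamma_\xi(\cdot,q_j)]\,d\mu_j+\int\Gamma_\xi(\cdot,y)\,d\mu_0,\label{w}\\
E_j&=\nabla(\log\bar h_{j,\xi}+w)\quad\text{on }B_j,\notag\\
\Theta_j&=(8\pi+a_j)E_j(q_j)+\int[E_j-E_j(q_j)]\,d\mu_j-\int_0^{2\pi}\mu_j|_{s=0}\,\nu\,d\theta\qquad(j\in J),\notag
\end{align}
where $\nu=(\cos\theta,\sin\theta)$. Finally, with $q=(q_j)_{j\in J}$, set
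\[
\cF(X)=\Big((T_jF_j)_j,\ \ w-w^0,\ \ \xi-(8\pi D^2\cH(q))^{-1}\Theta,\ \ \big(\textstyle\int Z_jF_j\big)_j\Big).
\]
The third component is absent if $J=\emptyset$. We use the norm
\[
\|X\|=\max_j\|\varphi_j\|_*+\e^{-\eta}\|\omega\|_\cY+\e^{-2\eta}|\xi|+\e^{-3\eta}|a|,
\]
and we denote by $|X|$ the same sum without the weights.

\begin{lemma}\label{l31}
For small $\e$, the map $\cF$ sends the ball $\|X\|\le\e^{5\eta}$ into itself, with Lipschitz constant at most $\e^{\eta/2}$.
\end{lemma}

\begin{proof}
A dot denotes the differential in a direction $\dot X$. In the ball, $K_je^{\varphi_j+\omega}$ equals $1+O(\e^{5\eta}+e^s)$ for $s\le0$ and vanishes for $s>0$. Hence
\[
\dot F_j=V_j\big[\dot\omega(q_j)+\dot K_j(q_j)\big]+V_j\,O\big(\e^{5\eta}+\min\{1,e^s\}\big)(1+s_+)|\dot X| .
\]
By \eqref{Test}, \eqref{small} and $\int V_jZ_j=0$,
\[
\|T_j\dot F_j\|_*\lesssim\|\dot\omega\|_\cY+|\dot\xi|+\e^{5\eta}|\dot X|,\qquad\Big|\int Z_j\dot F_j\Big|\lesssim\e^{5\eta}|\dot X| .
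\]
A harmonic function $g$ in $B_j$ satisfies $\|g-g(q_j)\|_{L^2(d\theta)}\le e^s\|g\|_{L^2(\partial B_j)}$. So, by (K1), (K2) and \eqref{small}, the last two terms of \eqref{w} and their differentials are $\lesssim\e^{10\eta}$ in $\cY$. This gives $\|\dot w\|_\cY\lesssim|\dot\xi|+|\dot a|+\e^{10\eta}|\dot X|$.

In the same way, since $|E_j-E_j(q_j)|\le Ce^s$,
\begin{equation}\label{theta}
\Theta=8\pi\nabla\cH(q+\xi)+\Theta'(a,\xi)+\Theta'' .
\end{equation}
Here $\Theta'$ is smooth with $\Theta'(0,\xi)=0$, while $\Theta''$ and its differential are $\lesssim\e^{10\eta}$. So the differential of the third component of $\cF$ is $\lesssim|\dot a|+\e^{5\eta}|\dot X|$.

Inserting the weights in these four bounds, we get $\|\dot\cF\|\lesssim\e^\eta\|\dot X\|$. The same estimates give $|\cF(0)|\lesssim\e^{10\eta}$, so $\|\cF(0)\|\lesssim\e^{7\eta}$. The lemma follows.
\end{proof}

\begin{lemma}\label{l32}
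Let $X$ be the fixed point of $\cF$ in this ball, and let $v$ be given by \eqref{ans}. Then $u_\e=v\circ\Phi_\xi^{-1}$ solves \eqref{gel} and blows up on $S$ as $\e\to0$. Its mass is
\begin{equation}\label{mass}
\rho(\e)=\rho_*+\sum_ja_j+\mu_0(\Omega_0)=\rho_*+O(\e^\eta).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_j=V_j+V_j\varphi_j+F_j$. By Lemma \ref{l21}, $\mu_j$ has mass $8\pi b_j+a_j$, and $U_j+\varphi_j=\cN(\mu_j-\Pi F_j)$. It follows that $w^0+\omega=w=\int\Gamma_\xi(\cdot,y)\,d\mu$. To obtain \eqref{int}, it remains to show that $\Pi F_j=0$ for $j\in J$.

Write $\Pi F_j=(c\cdot\nu)\sech\sigma$ with $c\in\R^2$. The density of $\mu_j$ in the plane is $\e\bar h_{j,\xi}\exp(w+\cN\mu_j-\cN\Pi F_j)$. Integrate its gradient over $B_j$. By antisymmetry $\int\nabla\cN\mu_j\,d\mu_j=0$, and so
\begin{equation}\label{poh1}
\Theta_j=\int\nabla\cN(\Pi F_j)\,d\mu_j .
\end{equation}
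Since $\nabla U_j=-2e^{L_j}\nu\sech\sigma$,
\[
\int V_j\,\nabla\cN(\Pi F_j)=-\int\Pi F_j\,\nabla U_j=4\pi e^{L_j}c .
\]
Also $|\nabla\cN(\Pi F_j)|\le Ce^{L_j}(1+|\sigma|)|c|$, and $\int(1+|\sigma|)|\mu_j-V_j|\to0$. Hence $0=\Theta_j=e^{L_j}(4\pi c+o(|c|))$, and $c=0$. The other assertions are now immediate.
\end{proof}

\section{Estimates via Pohozaev identities}\label{s4}

\begin{lemma}\label{l41}
If $u_n$ blows up on $S$, then $u_n=u_{\e_n}$ for large $n$.
\end{lemma}

\begin{proof}
We mostly omit the index $n$. For $j\in J$ put $\xi_j=x_{n,j}-q_j+e^{-L_j}\zeta_j$, where $|\zeta_j|\le1$ will be chosen below. Let $v=u_n\circ\Phi_\xi$, let $\mu$ be as in \eqref{int}, and set
\[
a_j=\mu_j(B_j)-8\pi b_j,\qquad\varphi_j=\cN\mu_j-U_j,\qquad\omega=\int\Gamma_\xi(\cdot,y)\,d\mu-w^0 .
\]
Then \eqref{ans} holds, $w=w^0+\omega$, and $\varphi_j=\cN(V_j\varphi_j+F_j)$. Testing the last equation with $e^{\pm i\theta}\sech\sigma$ shows that $\Pi F_j=0$ for $j\in J$.

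By Theorem B and \eqref{ap}, we have $\mu_j\le CV_j$, $\mu_0\le C\e h_\xi$ and $a,\xi\to0$. Consequently $\|\omega\|_\cY$ and $\|\varphi_j\|_*$ are bounded.

\smallskip\noindent\textbf{Step 1.} Let $m_j=\mu_j(B_j)$. Integrate over $B_j$ the divergence of $x-q_j$ times the density of $\mu_j$. By symmetrization, $\int(x-q_j)\cdot\nabla\cN\mu_j\,d\mu_j=-m_j^2/4\pi$. We obtain
\[
\frac{m_j(8\pi b_j-m_j)}{4\pi}=\int_0^{2\pi}\mu_j|_{s=0}\,d\theta-\int(x-q_j)\cdot E_j\,d\mu_j .
\]
So $|a|\lesssim\e^{10\eta}$ by \eqref{small}. The computation leading to \eqref{poh1} gives $\Theta=0$. The bound on $\Theta''$ in \eqref{theta} used only $\mu_j\le CV_j$ and $\mu_0\le C\e h_\xi$. Since $D^2\cH(q)$ is invertible, $|\xi|\lesssim\e^{10\eta}$. Then \eqref{w} gives $\|\omega\|_\cY\lesssim\e^{10\eta}$.

\smallskip\noindent\textbf{Step 2.} Use the variable $y=e^{L_j}(x-q_j)$. Then $\varphi_j$ is the logarithmic potential in $y$ of $\mu_j-V_j$, plus the constant $L_ja_j/2\pi$, which tends to $0$. Recall that $|\mu_j-V_j|\le CV_j$. Along a subsequence, $\varphi_j$ therefore converges locally uniformly in $y$ to a function $\varphi_\infty$. This function is the potential of $V_j(e^{\varphi_\infty}-1)$, which has mass zero, so $\varphi_\infty\to0$ at infinity.

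Put $\hat U=-2\log(1+|y|^{2b_j})$. Then $\hat U+\varphi_\infty$ is of the form \eqref{class}, and necessarily $t=1$. If $j\notin J$, this means $\varphi_\infty=0$. If $j\in J$, the position of the maximum shows that
\[
\varphi_j\to\hat U(\cdot+\zeta_j)-\hat U,\quad\text{uniformly with respect to }\zeta_j .
\]
The map $\zeta\mapsto\Pi(\hat U(\cdot+\zeta)-\hat U)$ has the invertible differential $\zeta\mapsto-2(\zeta\cdot\nu)\sech\sigma$ at $0$. Moreover $\varphi_j$ depends continuously on $\zeta_j$, and not on the other $\zeta_l$. By the Brouwer degree, we can choose $\zeta_j\to0$ with $\Pi\varphi_j=0$. With this choice, $\varphi_j\to0$ locally uniformly in $y$ for every $j$.

\smallskip\noindent\textbf{Step 3.} Lemma \ref{l21} now gives $\varphi_j=T_jF_j$ and $a_j=\int Z_jF_j$. Thus $X$ is a fixed point of $\cF$. Moreover
\[
|F_j|\le CV_j\big(1_{s\le0}\,\varphi_j^2+|\xi|+\|\omega\|_\cY+\min\{1,e^s\}(1+s_+)\big).
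\]
By \eqref{Test}, \eqref{small} and Step 1,
\[
\|\varphi_j\|_*\le C\lambda^C\e^{10\eta}+C\|\varphi_j\|_*\int_{s\le0}(1+|\sigma|)V_j\sup_\theta|\varphi_j|\,d\sigma .
\]
The last integral tends to $0$ by Step 2 and dominated convergence. So $|X|\lesssim\e^{10\eta}$, and $X$ lies in the ball of Lemma \ref{l31}. The fixed point there is unique.
\end{proof}

\begin{lemma}\label{l42}
For small $\e$, the operator $\Delta+\e he^{u_\e}$ is injective on $H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
Fix $\e$, and let $\phi$ be in the kernel. Take a disk $O\subset\Omega$ which avoids the sources and the disks $B(q_j,4)$, and let $g\in C_c^\infty(O)$. Replacing $h$ by $he^{tg}$ changes only $\mu_0$ in the definition of $\cF$. For small $t$ the new map is still a contraction of the same ball, and its fixed point is Lipschitz in $t$.

We obtain solutions $u^t$ of $-\Delta u^t=\e he^{tg+u^t}$, vanishing on $\partial\Omega$, with $\|u^t-u_\e\|_\infty=O(t)$. Here we used that $u_\e$ is smooth where $\Phi_\xi$ is not the identity. Testing the equation for $u^t-u_\e$ with $\phi$ gives $t\int he^{u_\e}g\phi=O(t^2)$. Hence $\phi=0$ in $O$, and $\phi\equiv0$ by unique continuation.
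\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(i)}, \textup{(ii)}]
The fixed point is continuous in $\e$. By Lemma \ref{l42} and the analytic implicit function theorem, $\e\mapsto u_\e\in C(\om)$ is real analytic. Lemmas \ref{l32} and \ref{l41} give (i).

The function $\psi=\e\,\partial_\e u_\e$ vanishes on $\partial\Omega$, is not identically zero, and satisfies
\[
\Delta\psi+\e he^{u_\e}(\psi+1)=0,\qquad\rho'(\e)=\int_\Omega he^{u_\e}(\psi+1).
\]
If $\rho'(\e)=0$, then $\psi$ solves \eqref{lin}. Conversely, let $\phi\ne0$ solve \eqref{lin}, and put $\bar\phi=\int he^{u_\e}\phi/\int he^{u_\e}$. Lemma \ref{l42} gives $\phi=-\bar\phi\,\psi$, so $\bar\phi\ne0$. Then $0=\int he^{u_\e}(\phi-\bar\phi)=-\bar\phi\,\rho'(\e)$.
\end{proof}

\section{The asymptotic expansion of the mass}\label{s5}

We call a function of $\lambda$ with values in a Banach space \emph{expandable} if, for every $M$, it is a finite sum of terms $\lambda^pe^{-\gamma\lambda}f_{p,\gamma}$ up to an error $O(e^{-M\lambda})$. Throughout, $p\in\N\cup\{0\}$ and $\gamma\ge0$.

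Near a blow up point we need a version with two scales. Fix $j$, omit it from the notation, and put $\tau=-s$, so that $\sigma+\tau=L$. Let $\cI$ be the algebra of functions $g(t,\theta)$ on $\R\times S^1$ such that, for every $M>0$,
\begin{equation}\label{I}
g=P\,1_{t>0}+r,\qquad|r|\le C(1+|t|)^Ce^{-Mt_+},
\end{equation}
where $P$ is a finite linear combination of functions $t^pe^{-\gamma t}e^{ik\theta}$ with $\gamma<M$.

A \emph{pure term} is $\lambda^pe^{-\gamma\lambda}g(\sigma,\theta)$ or $\lambda^pe^{-\gamma\lambda}g(\tau,\theta)$ with $g\in\cI$. Let $\cA$ be the space of families which, for every $M$, are finite sums of pure terms up to an error $O(e^{-M\lambda}(1+|s|)^C)$. The constant $C$ may depend on $M$. The functions $V$, $Z$, $\sigma$ and $s$ are pure. So is any bounded function on $B_j$ which is smooth near $q_j$, when extended by zero.

\begin{lemma}\label{l51}
The space $\cA$ is an algebra. If $f\in\cA$, then $T(Vf)\in\cA$, and $f|_{s=0}$ and $\int Vf$ are expandable. So is $\int_{s\le0}Vfg$, uniformly for harmonic functions $g$ on $B_j$ in a bounded subset of $L^2(\partial B_j)$.
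\end{lemma}

\begin{proof}
\textbf{Step 1: products.} It suffices to treat $g(\sigma,\theta)\tilde g(\tau,\theta)$. Decompose both factors as in \eqref{I}, with remainders $r$ and $\tilde r$. Since $\sigma_++\tau_+\ge L$, the product $r(\sigma)\tilde r(\tau)$ is $O(e^{-ML})$ up to polynomial factors. Next,
\[
r(\sigma)\,\tau^pe^{-\gamma\tau}1_{\tau>0}=e^{-\gamma L}(L-\sigma)^pe^{\gamma\sigma}r(\sigma)\,(1-1_{\sigma\ge L}).
\]
Here $e^{\gamma t}r\in\cI$, and the part supported in $\sigma\geq L$ is again $O(e^{-ML})$ up to polynomial factors. The products involving $\tilde r$ are symmetric. Finally, if $\gamma\ge\tilde\gamma$, then
\[
e^{-\gamma\sigma-\tilde\gamma\tau}1_{\sigma>0}1_{\tau>0}=e^{-\tilde\gamma L}e^{-(\gamma-\tilde\gamma)\sigma}1_{\sigma>0}-e^{-\gamma L}e^{(\gamma-\tilde\gamma)\tau}1_{\tau\le0},
\]
and the case $\gamma<\tilde\gamma$ is symmetric. Polynomial factors are converted by $\sigma+\tau=L$. As $M$ is arbitrary and $L$ is affine in $\lambda$, the space $\cA$ is an algebra. It is clear that $f|_{s=0}$ is expandable.

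\smallskip\noindent\textbf{Step 2: non-zero modes.} For $\beta\in\ell^2(\mathbb Z\setminus\{0\})$ put
\[
Q_\beta^\pm f(\sigma,\theta)=\int_0^\infty\sum_{k\ne0}\beta_ke^{-|k|t}\hat f_k(\sigma\mp t)e^{ik\theta}\,dt .
\]
These operators commute with translations and preserve polynomial bounds. We claim that they preserve $\cI$. Take a half-integer $M$ in \eqref{I}. On $P1_{t>0}$ the action is explicit, and $Q^-_\beta r$ obeys the same bound as $r$. The part of $Q_\beta^+r$ with $|k|>M$ also obeys this bound, by Cauchy--Schwarz. For $0<|k|<M$ and $t>0$,
\[
\int_{-\infty}^te^{-|k|(t-t')}\hat r_k(t')\,dt'=c_ke^{-|k|t}+O((1+t)^Ce^{-Mt}).
\]
This proves the claim. On functions of $\tau$ the two operators exchange roles. Hence $Q^\pm_\beta\cA\subset\cA$. The exponents which occur can be taken independent of $\beta$, and all coefficients and errors are bounded by multiples of $\|\beta\|_{\ell^2}$.

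\smallskip\noindent\textbf{Step 3: the zero mode.} Let $f\in\cA$ be independent of $\theta$. If $g\in\cI$ is independent of $\theta$, then $g_1(t)=\int_0^tg$ belongs to $\cI$, and $\int_0^\sigma g(L-\sigma')\,d\sigma'=g_1(L)-g_1(\tau)$. Hence $\int_0^\sigma Vf\in\cA$.

The integral $\int_{\sigma<0}Vf$ is expandable, because there $\tau>L$ and every function of $\tau$ can be replaced by its expansion \eqref{I}. So is $\int_{s>0}Vf$, where the same applies to functions of $\sigma$. Therefore $\int_{-\infty}^\sigma Vf$ and $\int_\sigma^\infty Vf$ belong to $\cA$, and $\int Vf$ is expandable.

\smallskip\noindent\textbf{Step 4.} By \eqref{gk}, the part of $T$ with $k\ne0$ is a finite sum of operators $AQ^\pm_\beta\tilde A$, where $A$ and $\tilde A$ are multiplications by polynomials in $\sigma$ and $Z$. The part with $k=0$ is covered by Step 3. So $T(Vf)\in\cA$. Finally, write $g=g(q_j)+\sum_{k\neq0}\beta_{-k}e^{|k|s+ik\theta}$. Then
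\[
\int_{s\le0}Vfg=g(q_j)\int_{s\le0}Vf+2\pi\,Q_\beta^+(Vf)\big|_{s=\theta=0},
\]
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\textup{(iii)}]
Call a family $X(\lambda)$ in the ball of Lemma \ref{l31} expandable if $\varphi_j\in\cA$ for each $j$, and $\omega$, $\xi$, $a$ are expandable. We claim that $\cF$ preserves this property.

The quantities $1_{B_j}\varphi_j$, $\omega$ and $\xi$ are $O(\e^{5\eta})$. By Taylor's formula, the exponentials and the dependence on $\xi$ can be replaced by polynomials, with an error $O(e^{-M\lambda})$. Hence $F_j$ and $\mu_j$ lie in $V_j\cA$. Lemma \ref{l51} handles $T_jF_j$ and $\int Z_jF_j$. Together with (K1) and (K2), it shows that $w$ is expandable in $\cY$. Then $1_{B_j}E_j\in\cA$, and $\Theta$ is expandable. This proves the claim.

The iterates $\cF^n(0)$ are therefore expandable, and they differ from the fixed point by $O(e^{-n\eta\lambda/2})$. So the fixed point is expandable, and \eqref{mass} gives \eqref{exp}.

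It remains to differentiate. Regard $\varphi_j$ as a function of $s$. Then $\cF$ is smooth in $(\lambda,X)$, and its derivatives of order at most two are $\lesssim1$ in the norm $|\cdot|$. In that norm $(I-D_X\cF)^{-1}$ is $O(\e^{-3\eta})$. Hence $d^2\rho/d\lambda^2=O(e^{C\lambda})$ for a fixed $C$.

Let $r=O(e^{-M\lambda})$ be a remainder in \eqref{exp}. Taylor's formula with step $e^{-(M+C)\lambda/2}$ gives $dr/d\lambda=O(e^{-(M-C)\lambda/2})$. Since $M$ is arbitrary, \eqref{exp} can be differentiated termwise.

Finally, suppose that $P_k$ is the first non-zero polynomial. Then
\[
\e^{1-\gamma_k}\rho'(\e)=(\gamma_kP_k+P_k')(\log\e)+o(1),
\]
so $\rho'(\e)\ne0$ for small $\e$. By (i) and (ii), local uniqueness and non-degeneracy follow.
\end{proof}

\section{The proof of Theorems \ref{t2} and \ref{t3}}\label{s6}

In this section $h_*$ is real analytic near $S$. After a further dilation, we may assume that the Taylor series of $\log\bar h_{j,0}$ in powers of $z=x-q_j$ and $\bar z$ converges absolutely for $|z|\le5$. By \eqref{hol}, both $h_\xi$ and $\Gamma_\xi$ are then holomorphic for small complex $\xi$, and (K1), (K2) continue to hold.

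\begin{lemma}\label{l61}
For large $\lambda_0$, the function $\lambda\mapsto\rho(e^{-\lambda})$ has a bounded holomorphic extension to $\mathcal D=\{\lambda\in\mathbb C:\re\lambda>\lambda_0,\ |\im\lambda|<(\re\lambda)^2\}$.
\end{lemma}

\begin{proof}
We repeat the contraction argument for $\lambda\in\mathcal D$, with complex unknowns. Fix $j$ and omit it. Now $L$ is complex, and the half-line $L+[-2,\infty)$ lies in
\[
D=\{\sigma:\re\sigma>1,\ |\im\sigma|<8b(\re\sigma)^2\}.
\]
We replace the real $\sigma$-axis by
\[
\Sigma_\lambda=(-\infty,2]\ \cup\ \{\sigma\in D:\re(\sigma-L)<-1\}\ \cup\ \big(L+[-2,\infty)\big).
\]
The unknown $\varphi$ is continuous on $\Sigma_\lambda\times S^1$ and holomorphic in $\sigma$ on the second piece. In the norm $\|\cdot\|_*$ we read $s_+$ as $(\re s)_+$.

\smallskip\noindent\textbf{Step 1: the definition of $\cF$.} The functions on $B_j$ which enter $\cF$ are $K$, $\omega$, $E$, $\Gamma_\xi(x,\cdot)$ and $\nabla_x\Gamma_\xi(x,\cdot)$. On the third piece $s=\sigma-L$ is real, and they keep their meaning. On the first two pieces $\re s<-1$, and we define them by their Taylor series in $z=e^{s+i\theta}$ and $\bar z=e^{s-i\theta}$. There they differ from their values at $q_j$ by $O(|e^s|)$.

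Each point of $\Sigma_\lambda$ lies on a path in $\Sigma_\lambda$ from $-\infty$ to $L+\infty$ with non-decreasing real part, made of horizontal segments and at most two vertical ones. We take all integrals in $\sigma$ along such paths, and order $\sigma_<$, $\sigma_>$ along the path. By Cauchy's theorem, applied to each Fourier mode, the result does not depend on the path.

\smallskip\noindent\textbf{Step 2: the estimates.} On $\R\cup D$ the function $Z$ is bounded, and $|V|\le Ce^{-2b|\re\sigma|}$. A vertical segment at abscissa $t$ has length $O(t^2)$. So \eqref{small} holds along our paths, with absolute values, and with $|\e|$ and $\re\lambda$ in place of $\e$ and $\lambda$. Also $\int VZ=0$.

Since $\re(\sigma_>-\sigma_<)\ge0$ and $|\im\sigma|\lesssim1$ on $\Sigma_\lambda$, formula \eqref{gk} gives
\[
|g_k|\lesssim1/|k|\quad(k\neq0),\qquad|g_0|\lesssim(1+s_+)(1+|\sigma'|).
\]
Hence $\|TF\|_*$ is $\lesssim$ the supremum over paths of $\int(1+|\sigma|)\sup_\theta|F|\,|d\sigma|$, and the Fourier series of $TF$ converges uniformly. These are all the facts used in the proof of Lemma \ref{l31}. That lemma therefore holds uniformly for $\lambda\in\mathcal D$.

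\smallskip\noindent\textbf{Step 3: the dependence on $\lambda$.} Call a family $X(\lambda)$ holomorphic if $\omega$, $\xi$, $a$ are holomorphic and $\varphi$ is holomorphic in the following sense: in $\lambda$ at fixed $\sigma$ on the first piece, in $(\lambda,\sigma)$ on the second, and in $\lambda$ at fixed $s$ on the third. Splitting each integral at $\sigma=2$ and at $s=-2$, we see that $\cF$ preserves this property. So the iterates $\cF^n(0)$ and their uniform limit are holomorphic.

For real $\lambda$, the restriction of this limit to real $\sigma$ is the fixed point of section \ref{s3}. Formula \eqref{mass} provides the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If some $P_k$ in \eqref{exp} is non-zero, (a) holds by the end of section \ref{s5}. Suppose that all $P_k$ vanish. For $\re\zeta\ge0$ and $A$ large, the point $\lambda=\zeta+A\sqrt{1+\zeta}$ lies in $\mathcal D$, because
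\[
\re\lambda\ge A\,|1+\zeta|^{1/2}/\sqrt2,\qquad|\im\lambda|\le(1+A)|1+\zeta| .
\]
By Lemma \ref{l61}, $f(\zeta)=\rho(e^{-\lambda})-\rho_*$ is bounded and holomorphic in the closed right half-plane.

For each $M$, the function $e^{M\zeta}f$ is of exponential type, and it is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants. Hence it is bounded in the half-plane by $\sup|f|$. Letting $M\to\infty$ gives $f\equiv0$. Since $\rho$ is analytic on $(0,\e_0)$, this is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem B(a) and non-resonance, any sequence of solutions of $\PP{\rho_*}$ with $\|u_n\|_\infty\to\infty$ blows up on $S$. So it lies on the curve for large $n$. In case (a) this is impossible, since $\rho(\e)\ne\rho_*$ for small $\e$. It is therefore enough to exclude (b).

Let $\mathcal S\subset(0,\infty)\times C(\om)$ be the set of solutions $(\e,u)$ of \eqref{gel}. Call a point of $\mathcal S$ \emph{simple} if $\Delta+\e he^u$ is injective on $H_0^1(\Omega)$. We first recall the local structure of the set of simple points \cite{da,but}.

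Fix a base point in $\mathcal S$. The map $u\mapsto u-\e\int G(\cdot,y)he^u\,dy$ is analytic and Fredholm of index zero. By Lyapunov--Schmidt reduction, $\mathcal S$ is locally the zero set of an analytic map $g(\e,z)\in\R^d$ with $z\in\R^d$, and the simple points are those where $\det\partial_zg\neq0$.

Consider the irreducible components of the complex zero germ on which this determinant does not vanish identically. They are finitely many curves, and on each of them the determinant has no zero except possibly the base point. A curve which is not invariant under conjugation has no other real point. On an invariant curve, conjugation lifts to an antiholomorphic involution of the normalization, whose fixed set is an analytic arc passing through the origin. So, apart from the base point, the nearby simple points form finitely many disjoint punctured arcs. Each arc is an injective analytic image of $(-1,1)$, with $0$ mapped to the base point.

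Now assume (b). Let $\cZ$ be the closure of the set of simple points near which the mass $\e\int he^u$ is identically $\rho_*$ on $\mathcal S$. The mass is analytic along each of the arcs above. If it equals $\rho_*$ on a subarc, it does so on both halves of the arc. Thus $\cZ$ is a locally finite graph in which every vertex has even degree.

All points of $\cZ$ solve $\PP{\rho_*}$. By the first paragraph and Lemma \ref{l42}, for small $\e_1$ the set $\cZ\cap\{\e<2\e_1\}$ is exactly the curve $\{(\e,u_\e):\e<2\e_1\}$. On $\cZ\cap\{\e\ge\e_1\}$ the functions $u$ are uniformly bounded by Theorem B(a), and $\e\le\rho_*/\int h$ because $u\ge0$. So this set is compact. It is a finite graph with exactly one vertex of odd degree, namely $(\e_1,u_{\e_1})$. This is impossible, since the sum of the degrees is twice the number of edges.
\end{proof}

\section{The proof of Theorem \ref{t4}}\label{s7}

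Let $b=1+\alpha$. We begin with part (i). Write $h_*(x)=K(y)$, where $y=2b\log|x|\le0$. For $t>0$, let $w$ be the solution of
\begin{equation}\label{ode}
w''+2tKe^{-y}e^w=0\ \text{ on }(-\infty,0],\qquad w=2y-2\log t+o(1)\ \text{ as }y\to-\infty,
\end{equation}
and put $f_K(t)=w'(0)$. The solution exists globally by concavity, and $f_K(t)$ depends continuously on $K>0$ in the uniform norm. The function $u=w-2y-w(0)$ solves $\PP\rho$ with
\[
\rho=8\pi b-4\pi b\,f_K(t).
\]
As $t\to0$, $w(\cdot+\log t)$ converges locally to $-2\log(1+e^{-y})$. Concavity controls the tail of the mass, so these solutions blow up on $\{0\}$.

Suppose that $K=1$ near $-\infty$. Then $w=-2\log(1+te^{-y})$ near $-\infty$. Hence $f_K$ extends holomorphically to $t=0$, with $f_K(t)=\sum_{j\ge1}c_j(K)t^j$.

\begin{lemma}\label{l71}
Let $K$ be smooth, positive and equal to $1$ near $-\infty$. Let $n\ge1$ and $c\in\R$. There is $\tilde K$ of the same kind such that $c_j(\tilde K)=c_j(K)$ for $j<n$ and $c_n(\tilde K)=c$. As a function of $x$, the difference $\tilde K-K$ can be made arbitrarily small in $C^k(\om)$ for all $k<2bn$.
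\end{lemma}

\begin{proof}
Let $E\subset C_c^\infty((0,1))$ be an $n$-dimensional space on which the moment map $g\mapsto(\int ge^{-jz}dz)_{1\le j\le n}$ is an isomorphism. For $g$ in a bounded subset of $E$ and $\Lambda$ large, put $\tilde K=K+\kappa g(\cdot+\Lambda)$ with $\kappa=e^{-n\Lambda}$. The $C^k$ norm in $x$ of this perturbation is $O(e^{-(n-k/2b)\Lambda})$.

In the variables $z=y+\Lambda$ and $\tau=te^\Lambda$, equation \eqref{ode} for $\tilde K$ becomes
\[
w''+2\tau\big(K(z-\Lambda)+\kappa g(z)\big)e^{-z}e^w=0\quad\text{on }[0,\Lambda],
\]
with the Cauchy data of $w_0=-2\log(1+\tau e^{-z})$ at $z=0$. Regard $\tau$ and $\kappa$ as small complex parameters. The corresponding Volterra equation is a contraction on the set $|w|\le(1+z)/2$, uniformly in $\Lambda$. So $\Psi_\Lambda(\tau,\kappa)=w'(\Lambda)$ is bounded and holomorphic in a fixed bidisk. By dominated convergence, it tends as $\Lambda\to\infty$ to the limit slope $\Psi_\infty$ of the problem on $[0,\infty)$ with $K\equiv1$.

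Put $W=2\tau e^{-z}e^{w_0}$ and $\zeta=(1-\tau e^{-z})/(1+\tau e^{-z})$, so that $\zeta''+W\zeta=0$. For $K\equiv1$, the derivative $\dot w=\partial_\kappa w|_{\kappa=0}$ solves $\dot w''+W\dot w=-gW$ with zero Cauchy data. Multiplying by $\zeta$ and integrating, we find
\[
\partial_\kappa\Psi_\infty(\tau,0)=-\int gW\zeta\,dz=2\sum_{j\ge1}(-1)^jj^2\tau^j\int ge^{-jz}dz .
\]
Now $f_{\tilde K}(t)-f_K(t)=\Psi_\Lambda(\tau,\kappa)-\Psi_\Lambda(\tau,0)$. Comparing Taylor coefficients gives
\[
e^{(n-j)\Lambda}\big(c_j(\tilde K)-c_j(K)\big)\to2(-1)^jj^2\int ge^{-jz}dz,\qquad1\le j\le n,
\]
uniformly on bounded subsets of $E$. The limit is an isomorphism from $E$ to $\R^n$. By the Brouwer degree, for large $\Lambda$ the left side equals $(0,\dots,0,c-c_n(K))$ at some $g$ in a fixed ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}\textup{(i)}]
Start from $K\equiv1$. At the beginning of stage $n$ we have $c_1=\dots=c_{n-1}=0$. Apply Lemma \ref{l71} to make $c_n=(-1)^n$, and choose $t_n\in(0,1/n)$ with $(-1)^nf_K(t_n)>0$. Then apply the lemma again to make $c_n=0$.

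Take both perturbations smaller than $4^{-n}$ in $C^k(\om)$ for $k<2bn$. Take them also so small that each changes every previously selected value $f_K(t_i)$, $i\le n$, by less than $4^{-n}$ times the modulus it had when selected. The sequence converges to a positive radial $h_*\in C^\infty(\om)$, for which $(-1)^nf_K(t_n)>0$ for all $n$.

By Theorem \ref{t1}(i), $\rho(\e)-\rho_*$ changes sign infinitely often as $\e\to0$. So $\rho(\e)=\rho_*$ along a sequence $\e\to0$, and local uniqueness fails. By Rolle's theorem, $\rho'$ also vanishes along a sequence $\e\to0$. Non-degeneracy then fails by Theorem \ref{t1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}\textup{(ii)}]
Let $\Omega=\{e^{-\Lambda}<|x|<e^\Lambda\}$, $p_1=(e^{\Lambda/2},0)$, $p_2=(e^{-\Lambda/2},0)$ and $G_i=G(\cdot,p_i)$. By separation of variables, the density of the harmonic measure from $p_1$ with respect to $d\theta/2\pi$ tends uniformly to $3/4$ on the outer circle and to $1/4$ on the inner one, as $\Lambda\to\infty$. For $p_2$ these values are exchanged. Fix $\Lambda$ so large that $\nabla(G_1-G_2)\ne0$ on $\partial\Omega$.

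The meromorphic function $\partial_z(G_1-G_2)$ has simple poles at $p_1$ and $p_2$. It has finitely many zeros $p_3,\dots,p_N$ in $\Omega$; call their orders $\alpha_3,\dots,\alpha_N$. Put
\[
A_i=e^{-4\pi bG_i},\qquad h=A_1A_2\,|\nabla(G_1-G_2)|^2 .
\]
Then $h$ has the required form with $\alpha_1=\alpha_2=\alpha$, and $\log h_*$ is harmonic in $\Omega$ and smooth on $\om$.

We now use Liouville's formula with a rescaled developing map. For $0<t<1$ set
\[
u^t=-2\log\big((1-t)A_1+tA_2\big).
\]
This function is bounded and vanishes on $\partial\Omega$. Since $\log A_i$ is harmonic away from $p_i$, a direct computation gives $-\Delta u^t=32\pi^2b^2t(1-t)\,he^{u^t}$. The mass is
\[
-\int_{\partial\Omega}\partial_\nu u^t=2\int_{\partial\Omega}\big((1-t)\partial_\nu A_1+t\,\partial_\nu A_2\big)=8\pi b
\]
for every $t$. As $t\to0$ the solutions $u^t$ blow up on $\{p_1\}$. By Theorem \ref{t1}(i), alternative (b) holds.
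\end{proof}

\end{document}
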